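\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Position-dependent-mass; Separability in cylindrical and confocal coordinates, exceptional orderings, and exact solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The masses for which the von Roos equation separates, without an ordering-dependent counterterm in the potential, are classified. The ordering enters only through $\theta=(2\alpha+1)(2\gamma+1)/(2\beta)$. In cylindrical coordinates the list is complete for every ordering. In the other ten separable coordinate systems of Euclidean space it is complete for every $\theta\neq1$. It consists of product masses, one confocal family, and further masses at $\theta=-1/2,\,0,\,1/6,\,1/3$. Exact energies are given for two of the exceptional masses in $\mathcal{PT}$-symmetric potentials.

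\medskip PACS codes: 03.65.Ge, 03.65.Ca

Keywords: Position-dependent-mass, ordering ambiguity, separability, exact solvability, $\mathcal{PT}$-symmetry.
\end{abstract}

\section{Introduction}

A quantum particle with a position-dependent mass (PDM) $M(\vec r)$ is commonly described by the von Roos Hamiltonian [1],
\begin{equation}
H=-\tfrac14\left[M^{\gamma}\nabla M^{\beta}\cdot\nabla M^{\alpha}+M^{\alpha}\nabla M^{\beta}\cdot\nabla M^{\gamma}\right]+V,\qquad \alpha+\beta+\gamma=-1, \tag{1}
\end{equation}
where $\hbar=1$. The classical limit does not fix $(\alpha,\beta,\gamma)$, and several choices are in use (see [2]). We shall see that their effect on separability depends on one number,
\begin{equation}
\theta=\frac{(2\alpha+1)(2\gamma+1)}{2\beta}\in\mathbb R\cup\{\infty\}. \tag{2}
\end{equation}
The BenDaniel--Duke set $(0,-1,0)$ has $\theta=-1/2$, the Li--Kuhn set $(0,-\frac12,-\frac12)$ has $\theta=0$, the Mustafa--Mazharimousavi set $(-\frac14,-\frac12,-\frac14)$ has $\theta=-1/4$, and the Gora--Williams set $(-1,0,0)$ has $\theta=\infty$. Only for the Zhu--Kroemer set $(-\frac12,0,-\frac12)$ is $\theta$ undefined.

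Mustafa [3] separated (1) in cylindrical coordinates for $M=\rho^{-2}$, starting from a product ansatz for the mass. Radial power laws [4], zero-energy states [5] and plane polar coordinates [6] have been treated in the same way. These works give sufficient conditions. Nikitin [7] classified the cylindrically symmetric PDM systems with second-order integrals of motion, fixing the ordering and moving the ordering term into the potential. That term is known to be an obstruction. It must be cancelled by hand to keep the Darboux III oscillator superintegrable [8], and the analogous curvature terms usually destroy separability [9]. The general linear conditions that such a correction must satisfy are given in [10,11]. For (1) they become a nonlinear overdetermined system for the mass, and we know of no previous solution of it.

Here we solve that system, with no ansatz for $M$. In section 2 we reduce (1) and list the masses for cylindrical coordinates and every ordering (Theorem 1). In section 3 we treat all eleven separable systems of Eisenhart [12] for every $\theta\ne1$ (Theorem 2), which covers all the named orderings. Two exactly solvable examples are given in section 4, and section 5 concludes. All functions are real analytic on a connected coordinate box, on which $M>0$.

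\section{Cylindrical coordinates and separability}

Put $w=\log M$, $\Psi=M^{1/2}u$, $\tilde\alpha=\alpha+\frac12$ and $\tilde\gamma=\gamma+\frac12$. Then
\[
M^{\gamma}\nabla M^{\beta}\cdot\nabla M^{\alpha}\Psi=M^{-1/2}(\nabla-\tilde\gamma\nabla w)\cdot(\nabla+\tilde\alpha\nabla w)u .
\]
Adding the same expression with $\alpha$ and $\gamma$ exchanged turns $H\Psi=E\Psi$ into
\begin{gather}
-\Delta u+[Q+2M(V-E)]u=0, \tag{3}\\
Q=s\Delta w+\tau|\nabla w|^2=s\frac{\Delta M}{M}+t\frac{|\nabla M|^2}{M^2}, \tag{4}
\end{gather}
where $s=\beta/2$, $\tau=\tilde\alpha\tilde\gamma$ and $t=\tau-s$. Thus $\theta=\tau/s$, and $t=0$ means $\theta=1$.

In each of the eleven systems, $\Delta=\sum_ig^{ii}(\partial_i^2+h_i(q_i)\partial_i)$. Let $\mathcal S$ be the space of St\"ackel multipliers $\sum_ig^{ii}f_i(q_i)$. It is the solution space of the Bertrand--Darboux equations $d(K\,df)=0$, where $K$ runs over the Killing tensors that are diagonal in the system [11,12]. In cylindrical coordinates,
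\begin{equation}
\mathcal S=\{a(\rho)+\rho^{-2}b(\varphi)+c(z)\}. \tag{5}
\end{equation}

We say that (3) \emph{separates} if for each $E$ there are a factor $T\neq0$ and three linear second-order ordinary differential equations such that $u=T\psi_1\psi_2\psi_3$ solves (3) for all their solutions $\psi_i(q_i)$. The values of $\psi_i$ and $\psi_i'$ at a point are arbitrary, so the coefficient of $\psi_i'$ in (3) must vanish. This makes $\partial_i\log T$ a function of $q_i$, so $T$ can be absorbed in the $\psi_i$. The remaining terms say that $Q+2M(V-E)\in\mathcal S$, and the converse is clear. Hence (3) separates if and only if
\begin{equation}
M\in\mathcal S\quad\text{and}\quad Q+2MV\in\mathcal S. \tag{6}
\end{equation}
This is the standard criterion (cf.\ [10]) in our setting.

Call $M$ \emph{admissible} if $M\in\mathcal S$ and $Q\in\mathcal S$, that is, if the free equation separates. For an admissible mass, the separable potentials are exactly the classical ones, $V\in\mathcal S/M$. For any other mass, none of these potentials separates. For the Zhu--Kroemer ordering $Q=0$, and every $M\in\mathcal S$ is admissible. We exclude that ordering from now on. A mass in $\mathcal S$ that is a product of functions of single coordinates is always admissible, because $w$ is then additive.

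\subsection{Splitting off a group of variables}

In nine of the systems a group of variables splits off, with a scale factor $\sigma$:
\begin{itemize}
\item $z$, with $\sigma=1$, in the four cylindrical systems (Cartesian included);
\item $\varphi$, with $\sigma=\rho$, in the five rotational systems;
\item the two angles, with $\sigma=r$, in the spherical and conical systems.
\end{itemize}
Every element of $\mathcal S$ then has the form $\sigma^{-2}(X+Y)$, where $Y$ depends on the split variables and $X$ on the others. For a mass of this form, (4) gives
\begin{equation}
\sigma^2Q=t\,\frac{F_1+F_2}{(X+Y)^2}+\frac{U_1+U_2}{X+Y}+(\text{a function of the variables of }X), \tag{7}
\end{equation}
with $F_1=\sigma^2|\nabla X|^2$, $F_2=\sigma^2|\nabla Y|^2$, $U_1=\sigma^2(s\Delta X-4\tau\nabla X\cdot\nabla\log\sigma)$ and $U_2=s\sigma^2\Delta Y$.

\begin{lemma}
Let $X,F_1,U_1,A_1$ depend on one group of variables and $Y,F_2,U_2,A_2$ on another, with $X$ and $Y$ nonconstant. Suppose that
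\[
F_1+F_2+(X+Y)(U_1+U_2)=(X+Y)^2(A_1+A_2).
\]
Then there are polynomials $F$ and $U$, with $\deg F\le4$, such that
\[
F_1=F(X),\quad F_2=-F(-Y),\quad U_1=U(X),\quad U_2=-U(-Y)-F'(-Y).
\]
\end{lemma}

\noindent\emph{Proof.} Restrict to two curves parametrized by $X$ and by $Y$. Applying $\partial_X^2\partial_Y^2$ gives $A_1''+A_2''=0$, so the $A_i$ are quadratic on these curves. Applying $\partial_X\partial_Y$ then shows that the $U_i$ are cubic, and so the $F_i$ are quartic. Now let the first point leave its curve. The identity is still polynomial in $Y$, so we may set $Y=-X$ in it and in its $Y$-derivative. This gives $F_1=-F_2(-X)$ and $U_1=-U_2(-X)-F_2'(-X)$ everywhere. The same argument applies to the second point. $\square$

\medskip
For the rest of this subsection, let $M$ be admissible, $\theta\ne1$, and $X$, $Y$ both nonconstant. By Lemma 1,
\begin{equation}
F_1=F(X),\quad F_2=-F(-Y),\quad U_1=U(X),\quad U_2=-U(-Y)-tF'(-Y). \tag{8}
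\end{equation}
Since $F_1,F_2\ge0$, the polynomial $F$ \emph{changes sign}. In particular it is not a constant multiple of a square.

Suppose first that $Y$ depends on $z$ or on $\varphi$. Then $U_2=sY''=\frac s2F'(-Y)$, so $U=-(t+\frac s2)F'$. By (8), the gradient lines of $X$ are geodesics of the planar metric divided by $\sigma^2$. Moreover $X=X(\xi)$ is the same function of the arclength $\xi$ on all of them, with $X'^2=F(X)$. Let $T$ now denote the Euclidean distance between infinitesimally close gradient lines. Then $U_1=s(X''+X'T'/T)-4\tau X'\sigma'/\sigma$, and therefore
\begin{equation}
2\tau\left(\frac{X''}{X'}-2\frac{\sigma'}{\sigma}\right)+s\frac{T'}{T}=0. \tag{9}
\end{equation}

\paragraph{The variable $z$.} Here $T'/T$ is the curvature of the level lines of $X$. If $s=0$, or if $\tau\neq0$ and the level lines are straight, then $X''=0$ and $F$ is constant, which is excluded.

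For $\theta\ne0$, equation (9) thus makes the level lines concentric circles, with $X'\propto\xi^{-1/(2\theta)}$ and $\xi$ the radius. For $F$ to be a polynomial we need $X=X_0+C\xi^n$ with $n=1-1/(2\theta)$, and then $F\propto(X-X_0)^{2-2/n}$. The exponent must be $1$ or $3$, so $n=\pm2$. Solving $Y'^2=-F(-Y)$ gives, with a suitable origin,
\[
M=C(\rho^2+z^2)\quad(\theta=-\tfrac12),\qquad M=C(\rho^{-2}+z^{-2})\quad(\theta=\tfrac16).
\]

For $\theta=0$ the level lines are straight, so $X=X(x_1)$ for a Cartesian coordinate $x_1$. The Bertrand--Darboux equation of the planar system becomes
\begin{equation}
\partial_1\left[(K^{12})^3X'\right]=0, \tag{10}
\end{equation}
where $K^{12}$ is affine in $x_1$. If $K^{12}=0$, the system is Cartesian and $x_1$ is one of its coordinates. Otherwise $X=X_0+C(x_1-x_0)^{-2}$, since a linear $X$ is excluded. Then $M=C(x^{-2}+z^{-2})$ in suitable axes.

\paragraph{The variable $\varphi$.} The geodesics are those of the hyperbolic half-plane. We show that $\theta\neq0$ is impossible. In that case (9) gives $X'\propto\rho^2T^{-1/(2\theta)}$. If all gradient lines are straight, then $T$ is constant, $X'\propto e^{\pm2\xi}$, and $F$ is a square.

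Otherwise an open family of them are semicircles, $\rho\propto\operatorname{sech}(\xi-\xi_1)$. The Jacobi field $T/\rho$ equals its own second derivative, so $T=a+bv$ with $v=\tanh(\xi-\xi_1)$. Hence $dX/dv\propto(a+bv)^{-1/(2\theta)}$. A solution of $X'^2=F(X)$ with $\deg F\le4$ is meromorphic in $\xi$ and takes every value with local multiplicity at most two. So either $X$ is a M\"obius function of $v$, or $X=X_0+C(a+bv)^{\pm2}$ with $b\ne0$.

In the first case $F$ is a square, because $v'=1-v^2$. In the second, $X'^2$ is a function of $X$ only if $a=0$. Then $X=X_0+C\tanh^{\pm2}(\xi-\xi_1)$, so $\xi_1$ is common to all the semicircles, and $T(\xi_1)=0$. They all have their highest point at the same place and hence coincide, a contradiction.

For $\theta=0$, equation (9) says that the level lines of $X$ are Euclidean straight lines. Being hyperbolically parallel, they are the lines $\rho=\text{const}$ or the rays from one point of the axis. Thus $X=X(\rho)$ or $X=X(\chi)$, where $\chi$ is a polar angle.

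\paragraph{The two angles.} With $\xi=\log r$ we have $U_1=sX''+(s-4\tau)X'$. If $s\ne4\tau$, then $X'$ is a polynomial in $X$ and $F$ is a square. If $s=4\tau$, then $U=\frac s2F'$. Along a gradient great circle of $Y$, with suitable arclength $\eta$, we have $U_2=s(Y''+Y'\cot\eta)$. Now (8) gives $Y''=-2Y'\cot\eta$, so $Y=Y_0+C\cot\eta$ and $-F$ is a square. Hence in this splitting $X$ or $Y$ must be constant.

\subsection{The cylindrical masses}

Call $X(\xi)$, $Y(\eta)$ an \emph{elliptic pair} if they are nonconstant and $X'^2=F(X)$, $Y'^2=-F(-Y)$ for a polynomial $F=\sum_{j\le4}c_jX^j$. For such a pair, direct calculation gives
\begin{equation}
(\partial_\xi^2+\partial_\eta^2)\log(X+Y)=c_4(X^2-Y^2)+\tfrac12c_3(X+Y). \tag{11}
\end{equation}
We also record the following values of (4):
\begin{equation}
\begin{array}{ll}
M=r^2: & Q=(2s+4\tau)\,r^{-2},\\
M=x^{-2}+y^{-2}: & Q=(2s+4\tau)M-12\tau/(x^2+y^2),\\
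M=\rho^{-2}+z^{-2},\ \theta=1/6: & Q=\frac23s\,(\rho^{-2}+4z^{-2}),\\
M=1/[r(r+z)],\ \theta=1/3: & Q=\frac23sM.
\end{array} \tag{12}
\end{equation}

\begin{theorem}
In cylindrical coordinates the masses $a(\rho)$, $b(\varphi)/\rho^2$ and $c(z)$ are admissible for every ordering. Up to rotations about the axis and translations along it, the only other admissible masses are these:
\begin{itemize}
\item $\theta=-1/2$: $M=C(\rho^2+z^2)$.
\item $\theta=1/6$: $M=C(\rho^{-2}+z^{-2})$.
\item $\theta=0$: $M=C(\rho^{-2}\sec^2\varphi+z^{-2})$, and $M=\rho^{-2}[X(\log\rho)+Y(\varphi)]$ with an elliptic pair $X,Y$.
\item $\theta=1$, where $U$ is any polynomial of degree at most two:
\begin{enumerate}
\item[(a)] $M=\rho^{-2}[X(\log\rho)+Y(\varphi)]$, with $X''-4X'=U(X)$ and $Y''=-U(-Y)$;
\item[(b)] $M=a(\rho)+c(z)$, with $a''+a'/\rho=U(a)$ and $c''=-U(-c)$;
\item[(c)] $M=b(\varphi)/\rho^2+c(z)$, with $b''+4b=kb^2$ and $c''=-kc^2$;
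\item[(d)] $M=k_1(\rho^2-2z^2)+k_2\log\rho+k_3z+k_4+k_5\rho^{-2}\cos2\varphi$.
\end{enumerate}
\end{itemize}
\end{theorem}

\noindent\emph{Proof.} Split off $z$ if $M$ depends on it, and $\varphi$ otherwise. For $\theta\neq1$, necessity follows from section 2.1 and (5), and sufficiency from (11) and (12).

For $\theta=1$, apply Lemma 1 with $F_1=F_2=0$. The fraction in (7) becomes $s[U(X)-U(-Y)]/(X+Y)$. It is additive exactly when $\deg U\le2$, and it is then affine in $X-Y$, so that $Q\in\mathcal S$. Splitting off $\varphi$ gives (a). Splitting off $z$ gives $\Delta X=U(X)$ and $c''=-U(-c)$, where $X=a+b/\rho^2$. If $b$ is constant, this is (b).

Otherwise let $k$ be the coefficient of $X^2$ in $U$. Then
\[
b''+4b-kb^2=\rho^2U'(a)\,b+\rho^4[U(a)-\Delta a],
\]
so $\rho^2U'(a)$ and $\rho^4[U(a)-\Delta a]$ are constants. If $k\ne0$, then $a=a_0+a_1/\rho^2$ with $U'(a_0)=0$. Absorbing $a_0$ in $c$ and $a_1$ in $b$ leaves $a=0$ and $U=kX^2$, which is (c). If $k=0$, then $U$ is constant and $M$ is harmonic, which is (d). $\square$

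\medskip
The masses $f(\varphi)$ and $k(z)/\rho^2$, mentioned as candidates in [3,4], do not lie in $\mathcal S$ unless $f$ or $k$ is constant. They can therefore separate at no more than one energy.

\section{The other ten coordinate systems}

Six systems have two confocal coordinates $\lambda>\mu$ (see [13]). They are the elliptic cylindrical, parabolic cylindrical and conical systems, for which we set $\delta=0$, and the parabolic, prolate and oblate rotational systems, for which $\delta=1$. On functions of $\lambda$ and $\mu$, the Laplacian (of the unit sphere, in the conical case) is
\[
\frac{L_\lambda-L_\mu}{\lambda-\mu},\qquad L_\lambda=P\partial_\lambda^2+B\partial_\lambda,\qquad B=\frac{P'}2+\frac{\delta P}{2(\lambda-e)} .
\]
Here $P=4\lambda$ in the two parabolic systems, $P=4\lambda(\lambda-1)$ in the elliptic and spheroidal systems, and $P$ is a cubic with simple roots in the conical system. For $\delta=1$ we have $\rho^2=|(\lambda-e)(\mu-e)|$, with $e=1$ in the prolate case and $e=0$ otherwise. For $\theta\ne0$, put
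\begin{equation}
y_0(\lambda)=|P(\lambda)|^{1/2}\,|\lambda-e|^{-\delta/(2\theta)},\qquad \omega=y_0'/y_0. \tag{13}
\end{equation}

\begin{theorem}
Let $\theta\neq1$. In any of the eleven systems, a mass $M\in\mathcal S$ is admissible if and only if it is of one of the following types.
\begin{enumerate}
\item[(I)] $M$ is a product of functions of single coordinates.
\item[(II)] $\theta\ne0$, the system is one of the six above, and $M=Cy_0(\lambda)/(\lambda-\mu)$ or $M=Cy_0(\mu)/(\lambda-\mu)$.
\item[(III)] In suitably placed Cartesian axes, $M$ is a multiple of
\begin{gather*}
r^2\quad(\theta=-\tfrac12),\qquad x^{-2}+y^{-2}\quad(\theta=0),\\
\rho^{-2}+z^{-2}\quad(\theta=\tfrac16),\qquad \frac1{r(r+z)}\quad(\theta=\tfrac13).
\end{gather*}
\item[(IV)] $\theta=0$ and $M=[X(\xi)+Y(\eta)]/h$, where $X,Y$ is an elliptic pair or one of them is constant. Here $\xi,\eta$ are two coordinates of the system, reparametrized so that $h\,(d\xi^2+d\eta^2)$ is the metric of the cross-section of a cylindrical system (any coordinate plane in the Cartesian case), or of the unit sphere in the spherical and conical systems.
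\end{enumerate}
In the spherical and conical systems, the masses (II) and (IV) carry an extra factor $r^{-2}$.
\end{theorem}

The proof occupies the rest of this section. Masses of type (III) are admissible by (12). For $\rho^{-2}+z^{-2}$, this uses the fact that both terms lie in $\mathcal S$ when their sum does. Indeed, each Bertrand--Darboux operator sends them to rational functions of negative degree with no common polar component.

\subsection{Reduction to confocal masses}

For $\theta\neq0$, repeated use of section 2.1 settles the Cartesian and spherical systems. In the six systems above it leaves, apart from types (I) and (III), only the masses
\[
M=\frac{N}{\lambda-\mu},\qquad N=f(\lambda)-g(\mu).
\]
The factor $r^{-2}$ of the conical system only adds a constant to $r^2Q$, and we drop it. Such a mass is admissible exactly when
\begin{equation}
(\lambda-\mu)Q=s(L_\lambda w-L_\mu w)+\tau\left[P(\lambda)w_\lambda^2-P(\mu)w_\mu^2\right] \tag{14}
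\end{equation}
is \emph{additive}, that is, a function of $\lambda$ plus a function of $\mu$.

Now let $\theta=0$. In the cylindrical, spherical and conical systems, section 2.1 leaves, apart from (I) and (III), the masses $(X+Y)/h$ of a plane or a sphere. The function $(\partial_\xi^2+\partial_\eta^2)\log h$ equals $0$ or $-2h$, and is additive. So the condition is that $(\partial_\xi^2+\partial_\eta^2)\log(X+Y)$ be additive. By Lemma 1 and (11), this gives exactly type (IV).

In the three systems with $\delta=1$, we must still treat $M=[X+Y(\varphi)]/\rho^2$ with $Y$ nonconstant and $X=X(\rho)$ or $X(\chi)$ nonconstant. With any origin on the axis, the meridian Killing tensor is
\[
K=k_1(zp_\rho-\rho p_z)^2+k_2(zp_\rho-\rho p_z)p_\rho+k_3p_z^2,
\]
where $(k_1,k_2)\neq0$ and $(k_2,k_3)\ne0$. If $X=X(\rho)$, equation (10) applied to $X/\rho^2$ gives $X=X_0+C\rho^2$, and $F$ is a square. If $X=X(\chi)$, then $X/\rho^2$ is homogeneous, so it satisfies the Bertrand--Darboux equation of each nonzero term of $K$. For $k_2\ne0$ this gives $X=X_0+C\cos\chi$. Since $\cos\chi=\tanh\xi$, $F$ is again a square. For $k_3\neq0$ it gives $X=X_0+C\tan^2\chi$. Then (8) yields $Y=-X_0+C\sec^2(\varphi-\varphi_0)$, so $M=C(x^{-2}+z^{-2})$.

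It remains to solve (14) for $(\tau,\delta)\ne(0,0)$, and to treat the ellipsoidal and paraboloidal systems.

\subsection{Residues on the diagonal}

We want to take residues of (14) on $\lambda=\mu$ and on $N=0$, although $f$ and $g$ are not known to continue to these sets. The following algebraic substitute suffices.

Let $\mathcal K_1$ and $\mathcal K_2$ be the fields of meromorphic functions on the ranges of $\lambda$ and $\mu$. The finite sums of their products form the ring $\mathcal R=\mathcal K_1\otimes_{\mathbb C}\mathcal K_2$. Let $\pi=a(\lambda)-b(\mu)$ with $a$ and $b$ nonconstant. Then $\mathcal R/\pi\mathcal R=\mathcal K_1\otimes_{\mathbb C(X)}\mathcal K_2$, where $X$ acts as $a$ and as $b$. This ring is nonzero and, in characteristic zero, reduced. Call the minimal primes over $\pi$ the \emph{branches} of $\pi=0$, and write $\equiv$ for congruence modulo a branch. Two facts follow.
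\begin{itemize}
\item The localization at a branch has maximal ideal generated by $\pi$. So the coefficients of $\pi^{-2}$ and $\pi^{-1}$ can be compared as usual, and additive functions have no pole.
\item If $A_1(\lambda)\equiv A_2(\mu)$ on every branch, then $A_1=F(a)$ and $A_2=F(b)$ for one rational function $F$.
\end{itemize}

Take a branch of $\lambda=\mu$ on which $N\not\equiv0$. We have $w_\lambda=f'/N-1/(\lambda-\mu)$ and $w_\mu=-g'/N+1/(\lambda-\mu)$. So (14) has at most a simple pole there, and its residue vanishes exactly when
\begin{equation}
2\tau\,\frac{f'-g'}{f-g}\equiv\tau\frac{P'}{P}-\frac{s\delta}{\lambda-e}. \tag{15}
\end{equation}
On a branch where $N\equiv0$ we have $f'\equiv g'$, because $\partial_\lambda+\partial_\mu$ annihilates $\lambda-\mu$.

If $\tau=0$ and $\delta=1$, then (15) is impossible. So $f\equiv g$ on every branch, and $f$ and $g$ are one rational function. If $\tau\ne0$, then $f'-\omega f\equiv g'-\omega g$ on every branch. Hence $f$ and $g$ solve one equation
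\begin{equation}
y'=\omega y+A,\qquad A\ \text{rational}. \tag{16}
\end{equation}
If $g$ is constant, it follows that $N=Cy_0(\lambda)$, and similarly if $f$ is constant. This is type (II).

Conversely, let $N=y_0(\lambda)$. Up to a function of $\lambda$, the expression (14) is
\[
(s+\tau)\frac{P(\lambda)-P(\mu)}{(\lambda-\mu)^2}-\frac{s[B(\lambda)+B(\mu)]+2\tau P(\lambda)\omega(\lambda)}{\lambda-\mu}.
\]
Here $B$ and $P\omega$ are polynomials of degree less than $\deg P$, and the pole cancels by (15). So this is a polynomial of degree at most one, and is additive. The case $N=y_0(\mu)$ is symmetric. Type (II) is therefore admissible.

\subsection{Ellipsoidal and paraboloidal coordinates}

Write $(\lambda_1,\lambda_2,\lambda_3)=(\lambda,\mu,\nu)$ and $\Pi_i=\prod_{j\ne i}(\lambda_i-\lambda_j)$. Then
\[
\Delta=\sum_i\Pi_i^{-1}\left(P(\lambda_i)\partial_i^2+\tfrac12P'(\lambda_i)\partial_i\right),\qquad M=\sum_i\frac{f_i(\lambda_i)}{\Pi_i}.
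\]
The polynomial $P$ is cubic (ellipsoidal) or quadratic (paraboloidal), with simple roots $e_i$. The Cartesian coordinates satisfy $x_i^2\propto\prod_j(\lambda_j-e_i)$.

Fix $\nu$. Then $M=N/(\lambda-\mu)$ with
\[
N=\frac{f_1(\lambda)-f_3(\nu)}{\lambda-\nu}-\frac{f_2(\mu)-f_3(\nu)}{\mu-\nu}.
\]
The first two terms of $\Delta$ have the form used above, with $P/(\lambda-\nu)$ in place of $P$, $\delta=1$ and $e=\nu$. The third term gives no pole on a branch of $\lambda=\mu$ where $f_1\not\equiv f_2$. On such a branch, (15) becomes
\[
2\tau\frac{f_1'-f_2'}{f_1-f_2}-\tau\frac{P'}P\equiv\frac{t}{\lambda-\nu}.
\]
The left side does not depend on $\nu$, while $t\neq0$. So there is no such branch. By symmetry, $f_1,f_2,f_3$ are one rational function $R$, and $M$ is the divided difference $R[\lambda,\mu,\nu]$.

For generic $\nu$ put $G(\lambda)=R[\lambda,\nu]$, so that $M=G[\lambda,\mu]$. Let $\lambda\neq\mu$ be two points of a generic fibre of $G$. There $M=0$, while $Q\in\mathcal S$ is finite, so (4) gives $|\nabla M|^2=0$. At such a point,
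\[
M_\lambda=\frac{G'(\lambda)}{\lambda-\mu},\qquad M_\mu=-\frac{G'(\mu)}{\lambda-\mu},\qquad M_\nu=-\frac{G(\lambda)-G(\nu)}{(\lambda-\nu)(\mu-\nu)} .
\]
With $W(\lambda)=P(\lambda)G'(\lambda)^2/\{(\lambda-\nu)[G(\lambda)-G(\nu)]^2\}$, the condition $|\nabla M|^2=0$ reads
\begin{equation}
W(\lambda)-W(\mu)=P(\nu)\left(\frac1{\lambda-\nu}-\frac1{\mu-\nu}\right)^3. \tag{17}
\end{equation}
Suppose a fibre had three points, and add (17) cyclically over them. The left sides sum to zero. The right sides give the sum of the cubes of three nonzero numbers with zero sum, which is three times their product. This is impossible, so $\deg G\le2$.

If $\deg G=1$, then $M$ is constant or equals $C/\prod_j(\lambda_j-a)$, which is of type (I).

If $\deg G=2$, let $a,b$ be the poles of $G$, possibly equal or infinite, and let $D$ be the denominator of $R$. Then $Z=D(\lambda)D(\mu)D(\nu)M$ is a symmetric polynomial of degree one in each variable. It satisfies $Z(a,b,\nu)=0$ for all $\nu$, where a value at infinity means the leading coefficient. In Cartesian coordinates, $Z$ is a combination of $1,x^2,y^2,z^2$ (ellipsoidal) or of $1,x^2,y^2,z$ (paraboloidal). It is not a multiple of a single $x_i^2$, since $Z=0$ is not a coordinate surface. So $Z$ is squarefree and divides $|\nabla Z|^2$. Comparing coefficients gives $Z\propto r^2$ (ellipsoidal only) or $Z\propto x_i^2+x_j^2$.

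In the first case $Z\propto\lambda+\mu+\nu-\sum e_i$, which forces $a=b=\infty$ and $M=Cr^2$. In the second, $Z(a,b,\nu)=0$ forces $\{a,b\}=\{e_i,e_j\}$ and $M=C(x_i^{-2}+x_j^{-2})$. As $Q$ has no pole on $Z=0$, formulas (12) give $\theta=-1/2$ and $\theta=0$ respectively.

\subsection{Two confocal coordinates}

We return to (14), with $f$ and $g$ both nonconstant.

\paragraph{Step 1: an autonomous equation.} On a branch of $N=0$ where $\lambda\not\equiv\mu$, the coefficient of $N^{-2}$ in (14) is $t[P(\lambda)f'^2-P(\mu)g'^2]$, and it must vanish. On a branch where $\lambda\equiv\mu$, write $\lambda-\mu=Nh$. Differentiating gives $f'h\equiv1\equiv g'h$, so the bracket vanishes there too. Hence $f$ and $g$ solve one equation
\begin{equation}
Py'^2=F(y),\qquad F\ \text{rational}. \tag{18}
\end{equation}
In the variable $\xi=\int d\lambda/\sqrt P$, this is $y_\xi^2=F(y)$. We use two properties of this equation.

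First, two nonconstant solutions that are meromorphic on $\mathbb C$ differ by a substitution $\xi\to\pm\xi+c$.

Second, suppose that $y-y(0)$, or $1/y$ if $y(0)=\infty$, behaves like $\xi^k$ with $k>0$. Comparing orders gives $k=2/(2-i)$ for an integer $i\le1$. So either $k\le1$, or $k=2$ and $y$ is an even meromorphic function near $\xi=0$. We call $k$ the \emph{exponent} of $y$.

\paragraph{Step 2: $f$ and $g$ are the same function.} This is already known for $\tau=0$, so let $\tau\neq0$. By (16) and (18), $P(\omega f+A)^2=F(f)$. If $f$ were transcendental over $\mathbb C(\lambda)$, then $P\omega^2$ and $PA^2$ would be constants. Both would vanish, since $P$ is not a square, and $f$ would be constant. So $f$ is algebraic. The mean of its conjugates is a rational solution $R$ of (16), which we may take real. Thus
\[
f=R+C_1y_0,\qquad g=R+C_2y_0,\qquad C_1,C_2\in\mathbb R,
\]
and all our identities continue to the full ranges of $\lambda$ and $\mu$.

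Let $e_0$ be the root of $P$ that separates these ranges. Measure from it the real variables $\xi$ and $\eta$ given by $d\xi^2=d\lambda^2/P(\lambda)$ and $d\eta^2=-d\mu^2/P(\mu)$. Then $f_\xi^2=F(f)$ and $g_\eta^2=-F(g)$. Also $y_0$ behaves like $\xi^n$ or $\eta^n$, where $n=1-1/\theta\neq0$ in the parabolic rotational and prolate systems, and $n=1$ in the others.

We claim that both exponents at $e_0$ equal $2$. By symmetry, suppose that $f$ has exponent $k\le1$. Since $R$ is even in $\xi$, it must be regular at $e_0$, with $C_1\ne0$ and $|n|=k$.

If $n=1$, then $f$ and $g$ both tend to $R(e_0)$. The equation for $f$ gives $F(R(e_0))>0$, and the equation for $g$ gives $F(R(e_0))\le0$, a contradiction.

If $n\ne1$, then $s\neq0$ and $L_\lambda=\partial_\xi^2+(\xi^{-1}+O(\xi))\partial_\xi$. For fixed generic $\mu$,
\[
w_\mu=h_0(\mu)+h_1(\mu)\xi^k+o(\xi^k),\qquad w_\xi=i/\xi+o(1/\xi),
\]
where $h_1\ne0$, and $i=0$ for $n>0$, $i=-k$ for $n<0$. The $\mu$-derivative of (14) is then $k(sk+2\tau i)h_1\xi^{k-2}+o(\xi^{k-2})$. It cannot depend on $\xi$, so $i=-k$, $\theta=1/2$ and $n=-1$.

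In this last case $f$ has a simple pole in $\xi$, so $F(y)/y^4$ has a positive limit at infinity. A simple pole of $g$ would make that limit negative, so $C_2=0$. Now $R$ and $f=R+C_1y_0$, with $y_0\propto1/\xi$ or $\coth\xi$, are meromorphic solutions of (18) in $\xi$. Hence $f(\xi)=R(\xi+c)$ for some $c$, with $R$ regarded as a function of $\xi$. The poles of $y_0$ are the periods of $\lambda(\xi)$, zero included, and $R$ is regular at them. The pole of $f$ at $0$ is a pole of $R$ at $c$. So $f$ has a pole at $c$, $R$ has one at $2c$, and so on. None of the points $jc$, $j\geq1$, is a period, so they are pairwise incongruent. But $R$ has finitely many poles modulo periods. This proves the claim.

Consequently, either $C_1=C_2=0$ and $f=g=R$, or $n=2l$ is a nonzero even integer. Consider the second possibility.

In the parabolic system, $f$ and $g$ are then even rational functions of $\xi$ with $f(\xi)=g(\xi+c)$. So $2c$ is a period of $g$, whence $c=0$. Again $f$ and $g$ are one rational function of $\lambda$.

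In the prolate system, put $v=\sqrt\lambda$. After rescaling the $C_i$, the two functions are $R(v^2)+C_iv(v^2-1)^l$, and (18) reads $(v^2-1)y_v^2=F(y)$. One of them is not even in $v$, so its exponent at $v=0$ is at most one, and $R$ is regular there. Then $F(R(0))=-C_1^2=-C_2^2$. With a suitable sign of $\sqrt\mu$, the functions $f$ and $g$ are one rational function of $v$, which is not even.

\paragraph{Step 3: the common function.} Let $\Lambda$ solve $\Lambda'^2=P(\Lambda)$, with $\Lambda(0)=e$ if $\delta=1$ and with $\Lambda(0)$ any root of $P$ if $\delta=0$. It is even and meromorphic, and takes the value $\Lambda(0)$ only at its periods. Put $\lambda=\Lambda(\xi)$ and $\mu=\Lambda(\eta)$, with $\xi,\eta$ now complex. By Step 2, $N=\Phi(\xi)-\Phi(\eta)$, where $\Phi$ is even and meromorphic with $\Phi'^2=F(\Phi)$. It is rational in $\lambda$, or else rational and not even in $v=\cosh\xi$.

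If $\Phi$ has degree one in $\lambda$, then $M=C$ or $M=C/[(\lambda-a)(\mu-a)]$, which is of type (I).

If $\Phi$ has degree one in $v$, its odd part $Cv(v^2-1)^l$ with $l\neq0$ forces a pole at $v=\pm1$ and $l=-1$. Thus $\theta=1/3$ and
\[
M\propto\frac1{(v\mp1)(\sqrt\mu\mp1)(v+\sqrt\mu)}=\frac1{r(z\mp r)},
\]
with $r$ and $z$ measured from a focus. This is of type (III).

If the degree is at least two, then $\Phi$ takes a generic value at points with different $\Lambda$. So $\Phi$ has a period $c$ that is not a period of $\Lambda$. Put $\pi(\xi)=\Lambda(\xi)-\Lambda(\xi+c)$ and $\varrho=\Lambda'/[2(\Lambda-e)]$. The residue of (14) on the line $\eta=\xi+c$ vanishes only if
\begin{equation}
2\tau\left(\frac{\Phi''}{\Phi'}-\frac{\pi'}{\pi}\right)+s\delta\left[\varrho(\xi)+\varrho(\xi+c)\right]=0. \tag{19}
\end{equation}
At $\xi=0$, the order $j$ of $\Phi'$ is $1$ or $-3$, by Step 1. The order of $\pi$ is $0$, or possibly $-2$ in the conical system. So the residue of (19) at $\xi=0$ rules out $\delta=0$. For $\delta=1$ it gives $2\tau j+s=0$, that is, $\theta=-1/2$ or $\theta=1/6$.

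A rational function of $\xi$ has no period, so the system is spheroidal and $\Lambda-e=\pm\sinh^2\xi$. Integrating (19) gives
\[
\Phi=\Phi_0+C[\cosh(2\xi+c)-\cosh c]^{j+1},\qquad j+1=\pm2.
\]
As $\sinh c\ne0$, this is even only if $\cosh c=0$. Then $\Phi-\Phi_0\propto[\lambda(\lambda-1)]^{\pm1}$. Since $r^2=\lambda+\mu-1$, we obtain $M=Cr^2$ for $\theta=-1/2$ and $M=C(\rho^{-2}+z^{-2})$ for $\theta=1/6$. This completes the proof of Theorem 2. $\square$

\section{Two examples; spectral signatures of exceptional masses}

Both examples are in cylindrical coordinates, with masses outside the product ansatz of [3]. The norm is $\int M|u|^2d^3r$, and the parameters $a>0$, $\kappa>0$ and $g$ are real.

\subsection{The mass $\rho^{-2}+z^{-2}$}

Let $z>0$ and $\theta=1/6$, for instance $\alpha=\gamma=-2/3$. Take
\[
2MV=a^2(\rho^2+z^2)-\kappa+ge^{i\varphi}/\rho^2,
\]
which is $\mathcal{PT}$-symmetric with $\mathcal P:\varphi\to-\varphi$. The azimuthal equation $-\psi''+ge^{i\varphi}\psi=m^2\psi$ is of Gasymov's type [14]. It is Bessel's equation of order $2m$ in the variable $2\sqrt g\,e^{i\varphi/2}$, and has a periodic solution exactly for integer $m$.

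By (12), the radial and axial equations are singular oscillators, with indices given by
\[
\ell_1^2=m^2+\beta/3-2E,\qquad \ell_2^2=1/4+4\beta/3-2E.
\]
Normalizability requires $\operatorname{Re}\ell_i>0$ and $\kappa=2a(2n_\rho+2n_z+\ell_1+\ell_2+2)$, with $n_\rho,n_z=0,1,\dots$. Put $A=\kappa/(2a)-2(n_\rho+n_z+1)$ and $D=m^2-\beta-1/4$. Then $\ell_{1,2}=(A^2\pm D)/(2A)$, and the normalizable separated states have the energies
\begin{equation}
E=\frac{m^2}2+\frac\beta6-\frac{(A^2+D)^2}{8A^2},\qquad A>\sqrt{|D|}. \tag{20}
\end{equation}
These are real for every $g$. The ordering changes the spacing and the number of the levels, whereas for $M=\rho^{-2}$ it only shifts them [3].

\subsection{The mass $r^2$ with the BenDaniel--Duke ordering}

Here $Q=0$. Take $2MV=a^2r^2+2igz-\kappa$, which is $\mathcal{PT}$-symmetric with $\mathcal P:z\to-z$. Put $\Omega^2=a^2-2E$ with $\operatorname{Re}\Omega>0$, and complete the square in $z$. The separated states with smooth, decaying $u$ are those of a shifted oscillator, and they require
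\begin{equation}
n\Omega^3-\kappa\Omega^2+g^2=0,\qquad n=4n_\rho+2|m|+2n_z+3. \tag{21}
\end{equation}
For $g=0$ this gives $E=(a^2-\kappa^2/n^2)/2$. For $g\ne0$ one root is negative, and the other two have positive real part. The corresponding energies are real if and only if $27n^2g^2\le4\kappa^3$. Above this threshold they form a complex conjugate pair.

\section{Concluding remarks}

We have determined the masses for which the von Roos equation separates with the same potentials as its classical limit. In cylindrical coordinates, the product masses $a(\rho)$, $b(\varphi)/\rho^2$ and $c(z)$ are the only ones, except at the four values $\theta=-1/2,\,0,\,1/6,\,1$. Each of these values admits more, and so does $\theta=1/3$ in prolate coordinates.

In the confocal systems, the product ansatz misses solutions for every ordering in Theorem 2. For example, in rotational parabolic coordinates, type (II) gives $M=(r+z)^{(\theta-1)/(2\theta)}/r$ for $\theta\neq0$. Since $Q$ is linear in $(s,\tau)$, Theorem 2 also identifies the masses that are admissible for \emph{all} orderings. They are those of type (I), and those of type (II) with $\delta=0$. Several of the masses found here are familiar as superintegrable potentials [15]. What the theorems add is the ordering that each one requires, and the completeness of the list.

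The classification is local, assumes analytic masses, and concerns the eleven systems in which the constant-mass equation separates. Within that setting one case is left open, namely $\theta=1$ in the ten systems other than the circular cylindrical one. There $t=0$, and the double poles used in our proof are absent.

\end{document}
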